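\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,upgreek}
\usepackage[letterpaper]{geometry}
\usepackage{natbib}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\TV{TV}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}

\title{Comparing Cars in a Random Parking Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diaconis and Hicks proved that the descent pattern has the same law for parking functions as for all functions. They found that equality fails for peaks and for branching posets, and suggested that it might survive in the limit. We treat an arbitrary list of comparisons between entries. We classify the lists for which equality is exact, and find the order of the total variation distance for every list of three-way comparisons. For $m$ comparisons with $m/n\to\infty$, the distance is asymptotic to an explicit function of $m$ and $n$, however the comparisons are arranged. It tends to zero if and only if $m=o(n^2/\log n)$.
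\end{abstract}

\section{Introduction}

Can a random parking function be recognized from the relative order of its entries? This paper gives the answer for an observer who fixes in advance which pairs of entries to compare.

Write $[n]=\{1,\dots,n\}$, and think of $g_i$ as the spot preferred by car $i$. A sequence $g\in[n]^n$ is a \textit{parking function} if its $r$th smallest entry is at most $r$ for every $r$. There are $(n+1)^{n-1}$ of them. Throughout, $n\geq3$, $\pi$ is a uniform parking function, and $f$ is uniform in $[n+1]^n$.

\citet[Section 4]{DH} discovered an \textit{equality of ensembles}: if a poset on $[n]$ is a disjoint union of chains, then $\pi$ and $f$ have the same chance of being strictly monotone on it. In particular their descent sets have the same law. They observed that equality fails for peaks, for chains mixing weak and strict inequalities, and for chains that meet, and they raised the possibility of asymptotic equality in such cases. All of these features are functions of the following object.

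\begin{defn}
Let $G$ be a simple graph on $[n]$. The \textit{comparison pattern} of $g$ along $G$ is the list of signs $\sgn(g_i-g_j)\in\{-1,0,1\}$, over the edges $ij$ with $i<j$. Let $\TV(G)$ be the total variation distance between the laws of the patterns of $\pi$ and of $f$.
\end{defn}

\begin{example}
Along the path $1,2,\dots,n$, the pattern is the word of ascents, ties and descents. For $n=3$ the parking functions with a peak are $121,131,132,231$. So a peak has chance $16/64$ for $\pi$, against $14/64$ for $f$.
\end{example}

We consider three questions.
\begin{itemize}
\item For which comparisons is the equality of ensembles exact?
\item When it is not exact, how large is the error?
\item How many comparisons does it take to tell $\pi$ from $f$?
\end{itemize}

Section~\ref{exact} answers the first. Section~\ref{main} states the main theorem, which answers the other two for every graph. If $G$ has $m$ edges and $m/n\to\infty$, it gives
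\[
\TV(G)\sim2\Phi\left(\frac1n\sqrt{\frac{m\log(m/n)}{\uppi}}\right)-1,
\]
where $\Phi$ is the standard normal distribution function and $\uppi=3.14\ldots$. Thus the agreement known for the $n-1$ descents persists, in the limit, for any $o(n^2/\log n)$ comparisons, and for no larger graph. The proof occupies Sections~\ref{sorting}--\ref{many}. Section~\ref{open} lists what remains open.

\paragraph{Literature review}
Parking functions go back to \citet{KW}; see \citet{Yan} for a survey. Enumerative results on their ties, descents and peaks are in \citet{Sch} and \citet{Cruz}.

The closest probabilistic work concerns the \textit{values} of the first $k$ cars. \citet{DH} showed that these are close to independent uniform variables in Kolmogorov distance when $k\ll\sqrt{n/\log n}$. \citet{Bel} reached $k=o(n)$ in that distance and $k=o(\sqrt n)$ in total variation. \citet{Kor} proved that the total variation distance has order $\min\{1,\sqrt{k\log(k+1)/n}\}$, and found its Gaussian profile at $k\asymp n/\log n$. He also showed that $o(n/\sqrt{\log n})$ coordinates are nearly independent. The logarithm in our theorem has the same source as his, a bias of order $j^{-1/2}$ at distance $j$ from either end of the street. A comparison pattern, however, may involve all $n$ cars, whose values are far from independent, so a different argument is needed.

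We borrow the random walk description of parking functions from \citet{CM} and a cyclic shift estimate from \citet{Bel}. We also use the splitting of Markov chains due to \citet{AN} and \citet{Num}, and Le Cam's method of expanding likelihood ratios \citep{LY}.

\paragraph{Conventions}
The letters $c,C$ denote positive constants, which are absolute unless they carry a subscript. We write $(x)_j=x(x-1)\cdots(x-j+1)$, $\|P-Q\|$ for total variation distance, and $\mathrm{KL}$ for relative entropy.

\section{When the ensembles agree exactly}\label{exact}

Descents are one-way comparisons, so here we allow a directed graph $\vec G$ on $[n]$ without loops. An edge may be present in both directions, and it then records a three-way comparison.

\begin{thm}\label{thm1}
The set of arcs $(i,j)$ of $\vec G$ with $g_i>g_j$ has the same law for $g=\pi$ and $g=f$ if and only if all in-degrees and out-degrees of $\vec G$ are at most one. In particular, $\TV(G)=0$ if and only if $G$ is a matching.
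\end{thm}

Sufficiency is an easy consequence of the theorem of Diaconis and Hicks. Necessity comes from the fact that ties in a parking function favor small values.

\begin{lem}\label{bias}
Let $\Delta_n=P(\pi_1=\pi_2<\pi_3)-P(\pi_1=\pi_2>\pi_3)$. Then
\[
\Delta_n=(n+1)^{1-n}\sum_{k=2}^{n-1}\binom{n-3}{k-2}k^{k-2}(n-k+1)^{n-k-1}\geq cn^{-3/2}.
\]
\end{lem}

\begin{proof}
By symmetry the second probability equals $P(\pi_1=\pi_3>\pi_2)$. Given $\pi_2,\dots,\pi_n$, the admissible first entries form an interval $[k]$. Hence $(n+1)^{n-1}\Delta_n$ counts the sequences $\pi_2,\dots,\pi_n$ with $\pi_2\leq k<\pi_3$. By Theorem 1 of \citet{DH}, the sequences with a given $k$ are the shuffles of a parking function of length $k-1$ with a parking function of length $n-k$ whose entries are increased by $k$. Car 2 must be in the first and car 3 in the second, which gives the formula. By Stirling's formula, each $k\in[n/3,2n/3]$ in the sum contributes at least $cn^{-5/2}$.
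\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Suppose that the degrees are at most one. By inclusion--exclusion it suffices to compare, for each set $S$ of arcs, the chances that $g_i>g_j$ for all $(i,j)\in S$. If $S$ contains a directed cycle, both vanish. Otherwise $S$ is a disjoint union of chains, and the theorem quoted in the introduction applies.

Conversely, suppose that $(3,1)$ and $(3,2)$ are arcs. In either ensemble,
\[
P(g_3>g_1,\ g_3>g_2)=\tfrac13P(g_1,g_2,g_3\text{ distinct})+P(g_1=g_2<g_3).
\]
By Pollak's argument \citep{FR}, adding one uniform shift modulo $n+1$ to all entries of $\pi$ produces $f$. So the partition of the cars by equal values has the same law in both ensembles. The law of $f$ is also invariant under reversal of the values. The displayed probability is therefore larger for $\pi$ by $\Delta_n/2>0$. Two arcs with a common head are treated in the same way.
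\end{proof}

\section{How far apart are the ensembles?}\label{main}

Call an edge \textit{isolated} if it meets no other edge. Theorem~\ref{thm1} suggests that isolated edges should not be counted. There are at most $n/2$ of them, so the distinction matters only in part (a) below.

\begin{thm}\label{thm2}
Let $G$ be a graph on $[n]$ with $m$ edges that are not isolated.
\begin{enumerate}
\item[(a)] If $m\leq Kn$, then $c_K\,mn^{-3/2}\leq\TV(G)\leq C_K\,mn^{-3/2}$.
\item[(b)] Along any sequence of graphs with $m/n\to\infty$,
\[
\TV(G)\sim2\Phi\left(\frac1n\sqrt{\frac{m\log(m/n)}{\uppi}}\right)-1.
\]
\end{enumerate}
Consequently, uniformly over all $n\geq3$ and all graphs,
\[
\TV(G)\asymp\min\left\{1,\ \frac m{n^{3/2}},\ \frac{\sqrt{m\log(2+m/n)}}n\right\}.
\]
\end{thm}

The following corollaries are obtained by counting edges.

\begin{cor}
If $m\log n/n^2\to\lambda\in[0,\infty]$, then $\TV(G)\to2\Phi(\sqrt{\lambda/\uppi})-1$. In particular $\TV(G)\to0$ if and only if $m=o(n^2/\log n)$.
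\end{cor}

\begin{cor}
Take any poset on $[n]$ with $m$ covering pairs, and attach one of the relations $<,\leq,=,\geq,>$ to each pair. The chances that $\pi$ and $f$ satisfy all these relations differ by at most $C\sqrt{m\log(2+m/n)}/n$.
\end{cor}

\begin{cor}
For the word of ascents, ties and descents, which determines all peaks and valleys, the distance between the ensembles has order $n^{-1/2}$. The relative orders, with ties, in all windows of $w$ consecutive cars have asymptotically the same joint law in the two ensembles if and only if $w=o(n/\log n)$.
\end{cor}

\begin{cor}
If $k\sqrt{\log n}/n\to\lambda\in[0,\infty]$, the distance for the relative order, with ties, of the first $k$ cars tends to $2\Phi(\lambda/\sqrt{2\uppi})-1$.
\end{cor}

\begin{remarks}
\begin{enumerate}
\item Comparing each of $k=o(n)$ cars with all the others takes about $kn$ edges. Part (b) then gives the profile that \citet{Kor} found for the values of $k$ cars, although no value is observed.
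\item The proof produces an asymptotically optimal test, \eqref{tests} below. It counts tied edges, with weights determined by their estimated ranks.
\end{enumerate}
\end{remarks}

Here is the plan of the proof. After sorting, all the information lies in the ties. We divide the sorted list into blocks in a way that is uninformative by itself, so that only blocks containing an edge matter. This is enough for (a). For (b) we compute the information in one block, and show that earlier blocks are of little help in predicting it.

\section{Sorting the cars}\label{sorting}

Let $g$ be $\pi$ or $f$. Put $\epsilon=1$ for $\pi$ and $\epsilon=0$ for $f$; terms with a factor $\epsilon=0$ are omitted. Sort the cars by increasing value, breaking ties at random. Let $\omega(r)$ be the car of rank $r$ and $x_r$ its value. By exchangeability, $\omega$ is a uniform permutation independent of $(x_r)$. There is a \textit{cut} at $r$ if $x_r<x_{r+1}$. The cuts divide the ranks into \textit{classes} of tied cars, and together with $\omega$ they determine every comparison.

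For $1\leq r<n$ put $d_r=\min(r,n-r)$ and
\[
k=\#\{a\leq r:x_a=x_r\},\qquad\rho=n-r,\qquad y=n+1-x_r,\qquad s=s_r=y-\rho.
\]
For a parking function $s\geq1$. Suppose that exactly $j$ later ranks have the value $x_r$. The other $\rho-j$ cars can choose larger values in $y^{\rho-j}$ ways. Of these, $(s+j)y^{\rho-j-1}$ complete a parking function, this being the number of parking functions with $\rho-j$ cars and $y-1$ spots \citep{Yan}. So, given $x_1,\dots,x_r$, the chance of a cut at $r$ is
\begin{equation}\label{hazard}
\alpha_r=\Big(\sum_{j\geq0}w_j\Big)^{-1},\qquad
w_j=\frac{k!}{(k+j)!}\,\frac{(\rho)_j}{y^j}\left(1+\frac{\epsilon j}s\right).
\end{equation}
If the spots instead received independent Poisson$(\lambda)$ numbers of cars, this chance would be
\[
q_k(\lambda)=\Big(\sum_{j\geq0}\frac{k!\,\lambda^j}{(k+j)!}\Big)^{-1}.
\]
Write $q_k$ and $\dot q_k$ for its value and derivative at $\lambda=1$. Then $q_k\geq1/(e-1)$, $1-q_k\asymp1/k$ and $|\dot q_k|\leq C/k$. Put
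\[
\beta_r=\frac\epsilon s-\frac sy,\qquad
\gamma_r=\left(\frac\epsilon{s^2}+\frac{s^2}{y^2}+\frac1y\right)^{1/2},\qquad\gamma_n=0.
\]

For $f$, the chance \eqref{hazard} can be small near the end of the street, and we make a modification. Let $\tau$ be the first rank with $y<\rho/2$, if there is one. From $\tau$ on, generate cuts with chance $\alpha_r=q_k$, where $k$ is now the number of ranks since the last cut, and set $\beta_r=0$ and $\gamma_r=1$. The symbols $x_r,s_r$ still refer to the true values. The modification affects only ties among the last $M=\#\{i:f_i\geq x_\tau\}$ ranks, where $M=0$ if $\tau$ does not exist. These $M$ cars lie in the last $M/2+1$ spots, so Chernoff's bound gives
\begin{equation}\label{Mtail}
P(M\geq j)\leq Ce^{-cj}.
\end{equation}
In both ensembles we now have $|\beta_r|\leq2\gamma_r\leq4$.

\begin{lem}\label{moments}
In both ensembles:
\begin{enumerate}
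\item[(i)] $\alpha_r\geq1/4$ and $\alpha_r=q_k+\beta_r\dot q_k+O(\gamma_r^2/k)$;
\item[(ii)] $Es_r^4\leq Cd_r^2$ and $E\gamma_r^{5/2}\leq Cd_r^{-5/4}$;
\item[(iii)] $\sum_rE\gamma_r^4\leq C$ and $\sum_{r\leq n-2}E(\beta_{r+1}-\beta_r)^2\leq C$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume $\rho\leq2y$. Then $w_j\leq2^j/(j+1)!$, and these bounds sum to less than 4. Also $(\rho)_j/y^j=(1-s/y)^j+O(2^jj^2/y)$ and $|s|\leq y$. Hence
\[
w_j=\frac{k!}{(k+j)!}\big(1+j\beta_r+O(C^j\gamma_r^2)\big),\qquad j\geq1.
\]
Sum over $j$, add $w_0=1$, and take reciprocals.

(ii) For $f$ we have $x_r=\lceil(n+1)U\rceil$ with $U$ a Beta$(r,n+1-r)$ variable. This gives the first bound. The second follows from it, \eqref{Mtail}, and the inequality $y\geq\rho/2$ before $\tau$.

For $\pi$, let $W$ be a random walk from 0 with Poisson$(1)-1$ steps. The process $1+\#\{i:\pi_i\leq x\}-x$ has the law of $1+W_x$ conditioned to hit 0 first at time $n+1$. By the hitting time theorem \citep[Section 6.1]{Pit}, $W$ first hits $-v$ at time $y$ with chance $(v/y)P(W_y=-v)$. So the conditioning event has chance of order $n^{-3/2}$. Exponential tilting with parameter $\pm x^{-1/2}$ gives
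\[
P(W_x=v)\leq Cx^{-1/2}e^{-|v|/\sqrt x}.
\]
An integer sequence with sum $v>0$ has at most $v$ cyclic shifts with all partial sums positive. Prefixing a step $+1$ shows that $1+W$ stays positive for $x-1$ steps and ends at $v$ with chance at most $2e(v/x)P(W_x=v)$.

The event $s_r=s$ says the following, with $x=r+1-s$: for some $k\geq1$ and $j\geq0$, the process is at $s+1-k$ at time $x-1$, and spot $x$ receives $k+j$ cars. Since $\sum_{k,j}e^k(1+j)/(k+j)!$ is finite,
\[
P(s_r=s)\leq Cn^{3/2}s^2(xy)^{-3/2}e^{-s/\sqrt x-s/\sqrt y}\leq Cs^2z^{-3/2}e^{-s/\sqrt z},
\]
where $z=\min(x,y)$. As $|z-d_r|\leq s$, this is at most $Cs^2d_r^{-3/2}e^{-cs/\sqrt{d_r}}$ for $s\leq d_r/2$, and at most $Cs^2e^{-c\sqrt s}$ otherwise. Summing gives $Es_r^4\leq Cd_r^2$ and $Es_r^{-5/2}\leq Cd_r^{-5/4}$, and (ii) follows.

(iii) The first sum is bounded by (ii). Let $\bar\gamma=\max(\gamma_r,\gamma_{r+1})$ and $J_r=1+x_{r+1}-x_r$. Directly from the definitions, $|\beta_{r+1}-\beta_r|\leq C\bar\gamma\min(1,J_r\bar\gamma)$. By H\"older's inequality and (ii),
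\[
E(\beta_{r+1}-\beta_r)^2\leq CE\big(\bar\gamma^{21/10}J_r^{1/10}\big)\leq Cd_r^{-21/20}EJ_r.
\]
By telescoping and (ii), the sum of $EJ_r$ over $d\leq d_r<2d$ is $O(d)$. Now sum over dyadic $d$.
\end{proof}

\paragraph{Blocks}
Fix an integer $\ell\geq8$ and put $\delta=1/\ell$. At each rank $r<n$ toss an independent coin with chance $\delta$ of heads. Generate the sorted sequence from left to right, as follows. At a head, make a cut. At a tail, make a cut with chance $(\alpha_r-\delta)/(1-\delta)$. After a cut, draw the next value from its conditional law. By Lemma~\ref{moments}(i) this is possible, and it produces the correct law. (After $\tau$, the true values of $f$ are drawn without using the coins.)

The heads divide $[n]$ into \textit{blocks} $u=(r,r+b]$. Let $b(a)$ be the length of the block containing rank $a$. A block is \textit{active} if two of its cars are adjacent in $G$. The point of the construction is that the coins and $\omega$ have the same joint law in both ensembles.

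Let $Q$ be the law of $\omega$, coins and cuts when $\alpha_r$ is replaced by $q_k$ throughout. Under $Q$, given the coins, different blocks have independent cuts. Write $Q_u$ for the law of the cuts in $u$. Using $q_k(\lambda)$ instead gives a family $Q_u^\lambda$, with score
\[
Z_u=\partial_\lambda\log Q_u^\lambda\big|_{\lambda=1}=\sum_{r<a<r+b}\zeta_a.
\]
Here $\zeta_a$ is the logarithmic derivative of the transition probability at rank $a$, and $|\zeta_a|\leq C$. Let $\cH_r$ be generated by all the coins, the values $x_1,\dots,x_r$, and the cuts before $r$.

\begin{lem}\label{block}
Let $P_u$ be the conditional law, given $\cH_r$, of the cuts in the block $u=(r,r+b]$. Then
\begin{equation}\label{crude}
\|P_u-Q_u\|\leq C\sum_{a\in u}E(\gamma_a\mid\cH_r),\qquad
\mathrm{KL}(P_u,Q_u)\leq C\sum_{a\in u}E(\gamma_a^2\mid\cH_r).
\end{equation}
If $r\geq1$ and $e_u=\sum_{a=r}^{r+b-1}(\gamma_a^2+|\beta_a-\beta_r|)$, then
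\begin{equation}\label{fine}
\left|\frac{dP_u}{dQ_u}-1-\beta_rZ_u\right|\leq C_b\,E(e_u\mid\cH_r).
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{moments}(i), the transition at a tail $a$, given $\cH_a$, has density $1+\beta_a\zeta_a+O(\gamma_a^2)$ with respect to the transition under $Q$. This is $1+O(\gamma_a)$, so \eqref{crude} follows from the chain rules and convexity. Now replace $\beta_a$ by $\beta_r$ and multiply the transitions one at a time. By induction, each configuration $\eta$ of cuts has chance $Q_u(\eta)(1+\beta_rZ_u(\eta))$, up to an error $C_bE(e_u\mid\cH_r)$. Since $Q_u(\eta)\geq c_b$, this gives \eqref{fine}.
\end{proof}

\section{Few comparisons}\label{few}

This section proves Theorem~\ref{thm2}(a). Take $\ell=8$. Let $G^*$ be $G$ without its isolated edges, and let $F$ be the set of tied edges of $G$.

\begin{lem}\label{sparse}
Let $m\leq Kn$, and let $\psi$ be a function of $\omega$ and $F$.
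\begin{enumerate}
\item[(i)] If $|\psi|\leq|F\cap G^*|$, then $|E_\pi\psi-E_f\psi|\leq C_K\,mn^{-3/2}$.
\item[(ii)] If $G=G^*$ and $|\psi|\leq(|F|-1)_+$, then $|E_\pi\psi-E_f\psi|\leq Cm^2n^{-5/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Use the same $\omega$ and coins for both ensembles. Put
\[
\Gamma_r=E_\pi(\gamma_r\mid\text{coins})+E_f(\gamma_r\mid\text{coins}).
\]
Given $\omega$ and the coins, \eqref{crude} shows that the laws of $F$ for $\pi$ and for the modified $f$ are within $C\sum\Gamma_r$, the sum being over ranks in active blocks. The modification changes $F$ only if an edge lies within the last $M$ ranks.

Call two ranks \textit{close} if they are in one block or are both among the last $M$. Every tied edge joins close ranks. Let $\Psi$ be the assumed bound on $|\psi|$, evaluated at the set of all edges joining close ranks. Let $\kappa_a$ be $\mathbf 1\{a>n-M\}$ plus the sum of $\Gamma_r$ over the block of $a$. Then
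\begin{equation}\label{weighted}
|E_\pi\psi-E_f\psi|\leq CE\sum_{a<a'\text{ close}}\kappa_a\,\Psi\,\mathbf 1\{\omega(a)\omega(a')\in G\}.
\end{equation}

Let $\nu$ be the number of close pairs and put $b^+(a)=b(a)+M$. At most $4b^+(a)$ close pairs meet a given close pair $a<a'$. Now average over $\omega$, which is independent of closeness and of $\kappa_a$. Degrees in $G^*$ are at most $m$. So the expectation of the indicator in \eqref{weighted} times the number of \textit{other} close pairs carrying an edge of $G^*$ is at most
\[
C\frac m{n^2}\left(\nu\frac{|G|}{n^2}+b^+(a)\frac mn\right),
\]
where $|G|$ is the number of edges of $G$. In case (i) the pair $a,a'$ itself adds $Cm/n^2$, and in case (ii) it adds nothing.

Finally, $b^+(a)$ and $\nu/n$ have bounded moments of every order, and $E\Gamma_r^2\leq C/d_r$. H\"older's inequality and \eqref{Mtail} give
\[
E\sum_a\kappa_a\,b^+(a)\big(1+\nu/n+b^+(a)\big)\leq C+C\sum_rd_r^{-1/2}\leq C\sqrt n.
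\]
Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(a)]
Let $\varphi$ be the indicator of a set of patterns. Let $\varphi_0$ be its value after the ties on $G^*$ are broken according to $\omega$. By exchangeability, the order in which $\omega$ puts the cars covered by $G^*$ is uniform and independent of the pattern on the isolated edges. That pattern has the same law in both ensembles by Theorem~\ref{thm1}. Hence $E_\pi\varphi_0=E_f\varphi_0$. Lemma~\ref{sparse}(i), applied to $\varphi-\varphi_0$, gives the upper bound.

For the lower bound, deleting edges can only decrease $\TV(G)$, so assume $G=G^*$. For each edge, label its ends $i,j$ so that there is a second edge $jk$, and fix such a $k$. Let
\[
S=\sum_{ij\in G}\mathbf 1\{g_i=g_j\}\sgn(g_k-g_j).
\]
This is a function of the pattern, with $E_fS=0$ and $E_\pi S=m\Delta_n$. Lemma~\ref{sparse}(ii), applied to $S-\sgn S$, gives
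\[
2\TV(G)\geq m\Delta_n-Cm^2n^{-5/2}.
\]
By Lemma~\ref{bias} this suffices when $m\leq c_1n$, for a small absolute $c_1$. For larger $m$, pass to a subgraph without isolated edges that has $\lfloor c_1n\rfloor$ or $\lfloor c_1n\rfloor-1$ edges. For bounded $n$, use $\TV(G)\geq\Delta_n/2$, which holds whenever $m>0$.
\end{proof}

\section{Many comparisons}\label{many}

This section proves Theorem~\ref{thm2}(b). We may let $m$ count all edges. Put
\[
p=\frac m{n(n-1)},\qquad\sigma^2=\frac4\uppi\,p\log(np).
\]
Then $np\to\infty$, and the claim is $\TV(G)\sim2\Phi(\sigma/2)-1$. We may pass to subsequences. The case $\sigma\to\infty$ follows from the others by taking subgraphs for which $\sigma$ tends to an arbitrarily large constant. So assume $\sigma\to\sigma_0\in[0,\infty)$. Then $p\to0$.

Only finitely many constants $C_\ell$ appear below. Let $\ell\to\infty$ so slowly that each of them is both $o(p^{-1/4})$ and $o(\log^{1/4}(np))$. In particular $C_\ell\sqrt p=o(\sigma)$.

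Order the vertices by decreasing degree, and direct each edge from its earlier end to its later end. A vertex with $D$ in-neighbors has $D$ neighbors of degree at least $D$, so $D\leq\sqrt{2m}$. Consequently, for ordered pairs $(a,a')$ and $(b,b')$ of distinct ranks,
\begin{equation}\label{twoarcs}
P\big(\omega(a)\to\omega(a'),\ \omega(b)\to\omega(b')\big)\leq Cp^{3/2}\qquad\text{if }a\neq b,
\end{equation}
while a single arc has chance $p$. Let $(n-1)\theta_i$ be the out-degree of car $i$, so the $\theta_i$ have average $p$. Let $t_i$ be the number of out-neighbors of $i$ that are tied with $i$.

Let $\cE$ record the coins and the \textit{set} of cars in each block. Let $O_u$ be the comparison pattern on the edges inside block $u$. The data $(\cE,(O_u))$ determine the whole pattern. Given $\cE$, the orders within the blocks are uniform, and are independent of each other and of the cuts. Call $u$ \textit{short} if its length is at most $\ell^2$, and define
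\[
Y_u=E_Q(Z_u\mid\cE,O_u)\ \text{ if $u$ is short},\qquad Y_u=0\ \text{ otherwise}.
\]
Under $Q$, given $\cE$, the $Y_u$ are independent and centered. They vanish on inactive blocks, and $|Y_u|\leq C\ell^2$.

For $0\leq x\leq n$ and $d=\min(x,n-x)$, define
\[
h(x)=\pm\sqrt{2/\uppi}\,\big(d^{-1/2}-(n/2)^{-1/2}\big)\min\{1,(pd-2)_+\},
\]
with the plus sign for $x<n/2$, and with $h=0$ when $d\leq2/p$. Writing $\bar d=\max(d,1/p)$, we have
\begin{equation}\label{hbounds}
|h|\leq C\bar d^{-1/2},\qquad|h'|\leq C\bar d^{-3/2},\qquad p\sum_rh(r)^2\sim\sigma^2.
\end{equation}
For $u=(r,r+b]$ put $h_u=h(r)$. We will show that
\[
L=\prod_u(1+h_uY_u)
\]
serves as the likelihood ratio between the ensembles. Note that $|h_uY_u|\leq C_\ell\sqrt p\to0$.

\subsection{What one block reveals}

\begin{lem}\label{info}
Under $Q$, condition on a head at a rank $r<n-\ell^2$, and let $u$ be the block that follows. Then
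\[
EY_u^2\leq(1+o(1))p\ell,\qquad E\Big(Y_u\sum_{i\in\omega(u)}t_i\Big)=(1+o(1))p\ell.
\]
\end{lem}

\begin{proof}
\textit{The class of a given position.} Inside a block, $Q_u^\lambda$ makes cuts with chances $\tilde q_k=(q_k(\lambda)-\delta)/(1-\delta)$. For $\lambda$ in a fixed neighborhood of 1 these are at least $1/2$. Let $v_\lambda(j)$ be the chance that this chain has a cut $j$ steps after a given cut, with $v_\lambda(0)=1$. Realize each step by a fair coin which forces a cut, followed if necessary by a cut with chance $2\tilde q_k-1$. Conditioning on the last forced cut gives
\[
v_\lambda(j)=\sum_{l<j}2^{-l-1}\phi_l+2^{-j}\phi_j,
\]
where $\phi_l$ is the chance that the chain with cut probabilities $2\tilde q_k-1$ has a cut after $l$ steps. The first and second derivatives of $\phi_l$ in $(\lambda,\delta)$ are $O(l)$ and $O(l^2)$. When $\delta=0$ the mean class size is $\lambda/(1-e^{-\lambda})$. By the renewal theorem,
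\begin{equation}\label{renewal}
v_\lambda(j)=(1-e^{-\lambda})/\lambda+O(2^{-j}+\delta).
\end{equation}
The first two $\lambda$-derivatives of $v_\lambda(j)$ are uniformly bounded. So the first derivative also converges as $j\to\infty$ and $\delta\to0$.

Fix the block length $b\leq\ell^2$ and a position $a\in[b]$, and put $n_-=a-1$ and $n_+=b-a$. Let the class of $a$ be $[a-I,a+J]$. Then $(I,J)$ has law
\[
\mu_\lambda(i,j)=v_\lambda(n_--i)\,(1-\tilde q_1)\cdots(1-\tilde q_{i+j})\,\tilde q_{i+j+1},
\]
with the last factor omitted if $j=n_+$. Write $\mu=\mu_1$ and
\[
z(i,j)=E(Z_u\mid I=i,J=j)=\partial_\lambda\log\mu_\lambda(i,j)\big|_{\lambda=1}.
\]
We always have $\mu(i,j)\leq2^{-i-j}$, $\mu(0,0)\geq1/4$ and $|z(i,j)|\leq C(1+i+j)$. As $n_\pm\to\infty$ and $\delta\to0$,
\begin{equation}\label{mulimit}
\mu_\lambda(i,j)\to\frac{e^{-\lambda}\lambda^{i+j}}{(i+j+1)!},\qquad z(i,j)\to i+j-1.
\end{equation}
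In particular $I+J$ becomes Poisson$(1)$.

Since $\sum t_i$ is determined by $O_u$,
\[
E\Big(Y_u\sum t_i\Bigm|b\Big)=E\Big(Z_u\sum t_i\Bigm|b\Big)=p\sum_{a=1}^bE\big[(I+J)z(I,J)\big].
\]
The summands are bounded, and they tend to 1 when $n_\pm\geq\sqrt\ell$. As $E(b;\,b\leq\ell^2)\sim\ell$, the second claim follows.

\textit{A single star.} Mark each position other than $a$ independently with chance $\theta>0$. Let $D_-,D_0,D_+$ count the marks before, inside and after the class of $a$. Put $Y^{(a)}=E(Z_u\mid D_-,D_0,D_+)$. This is the average of $z(i,j)$ with weights proportional to
\begin{equation}\label{posterior}
\mu(i,j)\binom{i+j}{D_0}\frac{(n_--D_-)_i}{(n_-)_i}\,\frac{(n_+-D_+)_j}{(n_+)_j}.
\end{equation}
The same formula holds for any exchangeable marking independent of the cuts. We claim that, uniformly in $\theta$,
\begin{equation}\label{star}
E(Y^{(a)})^2\leq C\theta\ \text{ always},\qquad E(Y^{(a)})^2\leq(1+o(1))\theta\ \text{ if }n_\pm\to\infty.
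\end{equation}

By Jensen's inequality the event $D_0\geq1$ contributes $O(\theta)$, and $D_0\geq2$ contributes $O(\theta^2)$. On $D_0=0$, use $\sum\mu z=0$, $\mu(0,0)\geq1/4$, and
\[
0\leq1-(n_\pm-D_\pm)_i/(n_\pm)_i\leq iD_\pm/n_\pm.
\]
These give $|Y^{(a)}|\leq C(D_-/n_-+D_+/n_+)$. So $D_0=0$ contributes at most $C\theta(\theta+1/n_-+1/n_+)$, where a term with $n_\pm=0$ is omitted. This proves the first bound in \eqref{star}.

For the second we may assume $\theta\to\theta_0$. If $\theta_0=1$, use $E(Y^{(a)})^2\leq Ez^2\to1$. Let $\theta_0<1$ and fix an integer $l\geq0$. Then $P(D_0=l)\sim e^{-\theta}\theta^l/l!$. Given $D_0=l$, the pair $(I,J)$ has uniformly exponential tails, and $D_\pm/n_\pm\to\theta_0$ in probability. By \eqref{mulimit} and dominated convergence, the law of $I+J$ under \eqref{posterior} tends to that of $l+\text{Poisson}(1-\theta_0)$. Thus $Y^{(a)}\to l-\theta_0$ in $L^2$, given $D_0=l$. If $\theta_0>0$, it follows that $E(Y^{(a)})^2\to\theta_0$, because $Ez^4$ is bounded. If $\theta_0=0$, the value $l=1$ contributes $(1+o(1))\theta$, and the other values contribute $o(\theta)$ by the previous paragraph. This proves \eqref{star}.

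\textit{A general graph.} By \eqref{twoarcs}, outside an event of chance $C_\ell p^{3/2}$, all arcs inside the block leave the same car. Suppose that this holds and that the block is active. Reveal also the position $a$ of that car, and mark the positions of its out-neighbors. The conditional mean of $Z_u$ is then $Y^{(a)}$. By Jensen's inequality,
\[
E(Y_u^2\mid b)\leq\sum_{a=1}^bE(Y^{(a)})^2+C_\ell p^{3/2},
\]
where in the $a$th term the marks are the out-neighbors of the car at position $a$. Given that this car is $i$, the other cars of the block are sampled without replacement. Their law has density at most $1+C_\ell/n$ with respect to sampling with replacement, for which \eqref{star} applies with $\theta=\theta_i$. Averaging over $i$ and $b$ proves the first claim.
\end{proof}

\subsection{The past is of little use}

By \eqref{fine}, a block depends on the past mainly through $\beta_r$. The next lemma shows that the observer's best estimate of $\beta_r$ is nearly deterministic.

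\begin{lem}\label{filter}
In either ensemble, condition on a head at $r$, on any values of the later coins, and on any values of $\omega(r+1),\dots,\omega(r+\ell^2)$. Let $\cG$ be generated by $\omega$, the coins, and the cuts in the active blocks contained in $[r]$. Then
\[
E\big(E(\beta_r\mid\cG)-\epsilon h(r)\big)^2=o(1/d_r),
\]
uniformly in the conditioning and in $3/p\leq d_r\leq n/\log(np)$.
\end{lem}

\begin{proof}
The conditioning does not affect $x_1,\dots,x_r$ or the earlier coins. Under it, two given ranks in $[r]$ carry an edge with chance at most $3p$. Write $d=d_r$. We may assume that $r<n/2$ throughout (the left end) or $r>n/2$ throughout (the right end). By \eqref{Mtail}, the modification of $f$ has begun by rank $r$ with chance $o(1)$.

Fix an integer $K\geq2$. Put $r_0=\lfloor r/K\rfloor$ at the left end and $r_0=n-Kd$ at the right end. Enlarge $\cG$ by the history up to $r_0$; by Jensen's inequality this can only increase the quantity to be bounded. We find the conditional law of $z=s_r/\sqrt d$ as $n\to\infty$, and then let $K\to\infty$.

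\textit{Step 1: changing the coins.} Given the values, the coins are independent, and a cut at $a$ carries a head with chance $\delta/\alpha_a$. For $r_0\leq a<r$ replace this chance by $\delta/q_k$, which is the rule under $Q$. By Lemma~\ref{moments} the relative entropy of the change is at most
\[
C\delta\sum_{r_0\leq a<r}E\gamma_a^2\leq C\delta\log(2K)\to0.
\]
A change of $o(1)$ in total variation changes conditional expectations of bounded variables by $o(1)$ in probability. So we may use the new rule, and ignore the modification of $f$.

\textit{Step 2: the path under $Q$.} Extend $Q$ by letting the value increase at each cut by an independent geometric variable on $\{1,2,\dots\}$ with mean $(1-e^{-1})^{-1}$. The spots then receive independent Poisson$(1)$ numbers of cars. Start this process from a given history at $r_0$. Rescale $(s_a-s_{r_0})_{r_0\leq a\leq r}$ by $d$ in time and $\sqrt d$ in space. We claim that the conditional law of this path given $\cG$ tends to Wiener measure in probability.

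For a complete block let $b$ be its length and $X$ the increment of $s$ across it. These pairs are independent and identically distributed. Wald's identities, applied to the sequence of spots, give $EX=0$ and $EX^2=Eb=\ell$. By \eqref{renewal},
\[
E(X\mid b)=b-(1-e^{-1})^{-1}\sum_{j<b}v_1(j)=O(1+\delta b).
\]
The oscillation of $s$ over a block has fourth moment at most $C_\ell$, and $d\geq1/p$. So the oscillations within blocks, and the two incomplete blocks, are negligible.

Take two copies of the path that are conditionally independent given $\cG$. In each copy, resample the increments of the active blocks independently, given their lengths. Given $\omega$ and the coins, the change in either path is a sum of independent centered terms, with expected total variance at most $C_\ell pKd=o(d)$. It is negligible by Kolmogorov's inequality. After resampling, the two copies form a planar random walk whose steps $(X,X')$ satisfy
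\[
EXX'=E\big[E(X\mid b)^2\big]=O(1)=o(\ell).
\]
By Donsker's theorem for triangular arrays, the copies converge jointly to independent Brownian motions. Hence the conditional expectation given $\cG$ of any bounded continuous functional has variance $o(1)$, which proves the claim.

\textit{Step 3: changing the measure.} The count that gave \eqref{hazard} shows that the density of $(x_1,\dots,x_a)$ with respect to $Q$ is, on its support, a constant independent of $a$ times
\[
H_a=\frac{e^{-y}y^\rho}{\rho!}\Big(\frac sy\Big)^\epsilon\frac{q_k}{\alpha_a}.
\]
Given the history up to $r_0$, the density of the values and coins up to rank $r$ is therefore $\Lambda=H_r/H_{r_0}$, multiplied for $\pi$ by the indicator that $s$ stays positive. By Stirling's formula,
\[
H_a\sim(2\uppi)^{-1/2}s^\epsilon\rho^{-1/2-\epsilon}e^{-s^2/(2\rho)}
\]
when $s=O(\sqrt\rho)$ and $\gamma_a\to0$.

By Lemma~\ref{moments}(ii) it suffices to consider histories with $s_{r_0}/\sqrt d\to z_0$, where $z_0$ is finite, and positive for $\pi$. Then $\Lambda$ converges to a functional of the limiting Brownian motion started at $z_0$. If $z_1$ is the endpoint of that motion, the functional is
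\[
(z_1/z_0)^\epsilon\ \text{ at the left end},\qquad
K^{1/2+\epsilon}(z_1/z_0)^\epsilon e^{-z_1^2/2+z_0^2/(2K)}\ \text{ at the right end},
\]
again multiplied for $\pi$ by the indicator of positivity. For $f$ these are the densities of Brownian motion and of the Brownian bridge to 0 of duration $K$. For $\pi$ they are the densities of the three-dimensional Bessel process and of its bridge to 0 \citep[Chapters VI and XI]{RY}. The processes are run for time $1-1/K$ at the left end and $K-1$ at the right end.

The limiting functional is almost surely continuous. It has mean one, as does $\Lambda$, so $\Lambda$ is uniformly integrable. Thus Step 2 applies to the numerator and denominator of
\[
E(\varphi(z)\mid\cG)=E_Q(\Lambda\varphi(z)\mid\cG)\big/E_Q(\Lambda\mid\cG)
\]
for bounded continuous $\varphi$. By uniform integrability, the resulting convergence in $Q$-probability also holds in probability in the ensemble.

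Put $z_*=z_0$ at the left end and $z_*=z_0/K$ at the right end. We have shown that the conditional law of $z$ tends to that of $z_*+\sqrt{1-1/K}\,N_1$ for $f$, and of $|(z_*,0,0)+\sqrt{1-1/K}\,N_3|$ for $\pi$. Here $N_j$ is a standard normal vector in $\mathbb R^j$.

\textit{Step 4: conclusion.} By Lemma~\ref{moments}(ii), $z_*$ is of order $K^{-1/2}$ in probability. So as $K\to\infty$ the conditional law of $z$ tends to that of $N_1$ or $|N_3|$. Up to $o(1)$ in probability, $\sqrt d\,\beta_r$ equals $\epsilon/z$ at the left end and $\epsilon/z-z$ at the right end. It is bounded in $L^{5/2}$, so truncation gives convergence of its conditional mean in $L^2$. Since $EN_1=0$, $E|N_3|^{-1}=\sqrt{2/\uppi}$ and $E|N_3|=2\sqrt{2/\uppi}$, the limit is $\epsilon\sqrt{2/\uppi}$ at the left end and $-\epsilon\sqrt{2/\uppi}$ at the right end. This is also the limit of $\epsilon\sqrt d\,h(r)$.
\end{proof}

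\subsection{An approximate likelihood ratio}

\begin{lem}\label{approx}
The law of $(\cE,(O_u))$ is within $o(\sigma)$ in total variation of $L\cdot Q$ for $\pi$, and of $Q$ for the modified $f$.
\end{lem}

\begin{proof}
The law of $\cE$ is the same under all these measures. Given $\cE$, the target is a product over blocks, with densities $1+\epsilon h_uY_u$ relative to $Q$. Call $u=(r,r+b]$ \textit{central} if $r\geq1/p$ and $r+b\leq n-1/p$. The central blocks are consecutive, and $h_uY_u=0$ on the others.

Reveal the $O_u$ from left to right. The distance is at most the sum of the expected conditional distances for the noncentral blocks, plus the expected conditional distance for the whole central run. Inactive blocks contribute nothing. Given the coins and values, a block of length $b$ is active with chance at most $pb^2$.

The block of rank $a$ is noncentral with chance at most $Ce^{-(d_a-1/p)_+/\ell}$. By \eqref{crude}, Lemma~\ref{moments}(ii) and H\"older's inequality, the noncentral blocks contribute at most
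\[
Cp\sum_aE\big(b(a)^2\gamma_a;\ \text{the block of $a$ is noncentral}\big)\leq C_\ell\sqrt p=o(\sigma).
\]

For the central run, Pinsker's inequality and the chain rule reduce the claim to showing that the expected conditional relative entropies sum to $o(\sigma^2)$. By \eqref{crude} and H\"older's inequality, the central blocks that are not short contribute at most
\[
Cp\sum_{d_a\geq1/p}E\big(b(a)^2\gamma_a^2;\ b(a)>\ell^2\big)\leq C\ell^2e^{-c\ell}\,p\log(np)=o(\sigma^2).
\]

Let $u=(r,r+b]$ be short and central. Let $\hat\beta_u$ and $\hat e_u$ be the conditional means of $\beta_r$ and $e_u$ given $\cE$ and the earlier observations. By \eqref{fine}, the conditional density of $O_u$ relative to $Q$ is $1+\hat\beta_uY_u+O(C_\ell\hat e_u)$. Relative entropy is at most the $\chi^2$ distance, and the target density is at least $1/2$. So the block contributes at most
\begin{equation}\label{oneblock}
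4(\hat\beta_u-\epsilon h_u)^2\,E_Q(Y_u^2\mid\cE)+C_\ell\,\hat e_u^2\,\mathbf 1\{u\text{ active}\}.
\end{equation}
By Jensen's inequality and Lemma~\ref{moments}(iii), the second terms have total expectation at most $C_\ell p=o(\sigma^2)$.

In the first term, $E_Q(Y_u^2\mid\cE)$ depends only on the coins after $r$ and on $\omega(r+1),\dots,\omega(r+\ell^2)$. Also, $\cE$ and the earlier observations are measurable with respect to the field $\cG$ of Lemma~\ref{filter}. A head occurs at $r$ with chance $1/\ell$. By Jensen's inequality and Lemmas~\ref{info} and~\ref{filter}, rank $r$ therefore contributes $o(p/d_r)$ in expectation, uniformly for $3/p\leq d_r\leq n/\log(np)$. The remaining central ranks contribute $O(p/d_r)$ each, by Lemma~\ref{moments}(ii). The total is
\[
o(p\log(np))+O(p\log\log(np))=o(\sigma^2).\qedhere
\]
\end{proof}

\subsection{An optimal test}

The observer does not see the blocks, so we need a statistic that depends on the pattern alone. Let $r_i$ be the number of cars strictly below car $i$. If $\theta_i>0$, estimate it by
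\[
\hat r_i=\theta_i^{-1}\,\#\{\text{out-neighbors of $i$ strictly below $i$}\}.
\]
Define
\begin{equation}\label{tests}
T=\sum_uh_uY_u,\qquad T_1=\sum_ih(r_i)(t_i-\theta_i),\qquad T_2=\sum_{i:\,\theta_i>0}h(\hat r_i)(t_i-\theta_i).
\end{equation}
Then $T_2$ is a function of the comparison pattern. In this subsection all expectations are under $Q$.

\begin{lem}\label{test}
$ET^2\sim\sigma^2$ and $E|T-T_2|=o(\sigma)$.
\end{lem}

\begin{proof}
\textit{From $T$ to $T_1$.} By Lemma~\ref{info} and \eqref{hbounds}, $ET^2\leq(1+o(1))\sigma^2$. Given $\cE$, the blocks are independent and $Y_u$ is centered. Hence
\[
ETT_1=E\sum_uh_uY_u\sum_{i\in\omega(u)}h(r_i)(t_i-\theta_i).
\]
Replacing $h(r_i)$ by $h_u$ costs at most $C_\ell p\sum_r\bar d_r^{-2}\leq C_\ell p^2$. The terms with $\theta_i$ then vanish, and Lemma~\ref{info} gives $ETT_1\sim\sigma^2$.

Next condition on the cuts. For a rank $a$ in the class $(r,r+j]$, put $\tilde h_a=h(r)$ and $j_a=j$. Then
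\[
T_1=\sum_{a\neq a'}A_{aa'}\mathbf 1\{\omega(a)\to\omega(a')\},\qquad
A_{aa'}=\tilde h_a\Big(\mathbf 1\{a,a'\text{ tied}\}-\frac1{n-1}\Big).
\]
The row sums of $A$ are $R_a=\tilde h_a(j_a-2)$. The column sums $R'_a$ satisfy $\sum(R'_a)^2\leq C\sum\tilde h_a^2j_a^2$. Let $p_1\leq p$ be the chance that $\omega(1)\to\omega(2)$ and $\omega(1)\to\omega(3)$. Expand the square and group the terms according to which indices coincide. By \eqref{twoarcs},
\begin{align*}
E(T_1^2\mid\text{cuts})={}&p\sum A_{aa'}^2+p_1\Big(\sum R_a^2-\sum A_{aa'}^2\Big)\\
&+O(p^{3/2})\Big(\sum A_{aa'}^2+\sum R_a^2+\sum(R'_a)^2+\Big(\sum R_a\Big)^2\Big).
\end{align*}
The class sizes are independent copies of a Poisson$(1)$ variable $N$ conditioned to be positive, except that the last class is truncated at $n$. We have
\[
EN(N-1)=EN(N-2)^2=1,\qquad EN(N-2)=0.
\]
By the renewal theorem, $E\sum A_{aa'}^2$ and $E\sum R_a^2$ are both asymptotic to $\sum h(r)^2$, and $E\sum(R'_a)^2=O(\sum h(r)^2)$. Summed class by class, $\sum R_a$ is a martingale, up to a drift $O(\sum|h(r)|2^{-(n-r)})$ caused by the truncation. So $E(\sum R_a)^2=O(\sum h(r)^2)$. Therefore $ET_1^2\sim\sigma^2$.

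These three estimates give $E(T-T_1)^2=o(\sigma^2)$, and hence $ET^2\sim\sigma^2$.

\textit{From $T_1$ to $T_2$.} Fix $1\leq r\leq n-2$ and a car $i$ with $\theta=\theta_i>0$, and condition on $i$ not being among $\omega(1),\dots,\omega(r)$. The number $B$ of its out-neighbors among those cars is hypergeometric, with mean $r\theta$ and variance at most $\theta\min(r,n-1-r)$. Put
\[
\xi_i=h(B/\theta)-h(r),\qquad\theta_i'=\frac{(n-1)\theta-B}{n-1-r}.
\]
Then
\begin{equation}\label{estimate}
E(\theta_i'-\theta)^2\leq2\theta/d_r,\qquad\theta E\xi_i^2\leq Cd_r\bar d_r^{-3}.
\end{equation}
The first bound is immediate. The second follows from the bound on $h'$ if $d_r\leq2/p$, and for larger $d_r$ the same argument covers the event $|B/\theta-r|\leq d_r/2$. The complementary event has chance at most $2e^{-c\theta d_r}$, by Chernoff's bound for $B$ or $(n-1)\theta-B$. Moreover $|h(B/\theta)|\leq C\sqrt\theta$, because $B/\theta$ is $0$ or $n-1$, or is at distance at least $1/\theta$ from both. So that event contributes at most $C\theta(\theta+1/d_r)e^{-c\theta d_r}\leq Cd_r^{-2}$, as required.

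From \eqref{estimate} and $|\xi_i|\leq C\sqrt p$ we get
\begin{equation}\label{estimate2}
E|\xi_i(\theta_i'-\theta_i)|\leq C\bar d_r^{-3/2},\qquad E(\xi_i^2\theta_i')\leq C\sqrt p\,\bar d_r^{-3/2}.
\end{equation}
For cars with $\theta_i=0$ put $\xi_i=\theta_i'=0$.

Now reveal the classes and their cars from left to right. The first class contributes nothing to $T_2-T_1$, and a class following a cut at $n-1$ contributes $O(\sqrt p)$. Any other class follows a cut at some $1\leq r\leq n-2$, and contributes
\[
\sum_i\xi_i(t_i-\theta_i')+\sum_i\xi_i(\theta_i'-\theta_i),
\]
where the sums run over its cars. These cars are a uniform sample from those not yet revealed, and for each such car $\xi_i$ and $\theta_i'$ are determined by the past. Since $EN(N-2)=0$, the first sum has conditional mean $O(2^{-(n-r)}\sqrt p)$, the error coming from the truncation at $n$. Its conditional second moment is at most $C$ times the average of $\xi_i^2\theta_i'$ over the unrevealed cars. Apply orthogonality of martingale differences to the first sums and the triangle inequality to the second. By \eqref{estimate2} and $\sum_r\bar d_r^{-3/2}\leq C\sqrt p$, we obtain $E|T_2-T_1|\leq C\sqrt p=o(\sigma)$.
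\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(b)]
Let $V=\sum_uh_u^2Y_u^2$, so that $EV=ET^2\sim\sigma^2$. Write $V=\sum_rV_r$, where $V_r\leq C_\ell p$ is the term for the block following a head at $r$, and is zero if there is no head. If $|r-r'|>\ell^2$, then $V_r$ and $V_{r'}$ are dependent only because their cars must be distinct. Hence $EV_rV_{r'}\leq(1+C_\ell/n)EV_r\,EV_{r'}$, and
\[
\operatorname{Var}V\leq C_\ell p\sigma^2+C_\ell\sigma^4/n=o(\sigma^4).
\]
So $V/\sigma^2$ and $E(V\mid\cE)/\sigma^2$ tend to 1 in $L^2$. Given $\cE$, the summands of $T$ are independent, centered and uniformly $o(\sigma)$. By Lindeberg's theorem $T/\sigma$ converges in law to a standard normal variable $\chi$.

Since $\log L=T-(\frac12+o(1))V$, Lemma~\ref{test} gives
\[
\left(\frac{T_2}\sigma,\ \frac{1-L}\sigma\right)\Longrightarrow\left(\chi,\ \frac{1-e^{\sigma_0\chi-\sigma_0^2/2}}{\sigma_0}\right),
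\]
where the last expression means $-\chi$ if $\sigma_0=0$. The positive part of $(1-L)/\sigma$ is at most $(|T|+V)/\sigma$, which is bounded in $L^2$. Both $(1-L)/\sigma$ and its limit have mean zero, so the negative part is uniformly integrable as well. Therefore
\begin{equation}\label{final}
E(1-L)_+\sim2\Phi(\sigma/2)-1,\qquad E\big(1-L;\ T_2<\sigma^2/2\big)\sim2\Phi(\sigma/2)-1.
\end{equation}

The modification of $f$ changes the pattern with chance at most $pEM^2=o(\sigma)$. The pattern is a function of $(\cE,(O_u))$, so by Lemma~\ref{approx} the first quantity in \eqref{final} bounds $\TV(G)$ from above, up to $o(\sigma)$. The event $T_2<\sigma^2/2$ is determined by the pattern, so the second quantity bounds $\TV(G)$ from below, up to $o(\sigma)$. Since $2\Phi(\sigma/2)-1\asymp\sigma$, the proof is complete.
\end{proof}

\section{Some open problems}\label{open}

Theorem~\ref{thm2} bounds the distance for one-way comparisons from above, since they are functions of the three-way pattern. That bound need not be sharp for a particular directed graph, as the descents show. What replaces the number of edges when ties are not reported? The first case to settle is the permutation that sorts the first $k$ cars, with ties broken by order of arrival.

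When $m=O(n)$ we have found only the order of $\TV(G)$. It would be interesting to find the constant, even for a path.

Theorem~\ref{thm1} concerns the joint law of all the comparisons. It does not classify the posets for which the single event of being monotone has the same chance in both ensembles. Finally, Diaconis and Hicks also mention forced gaps such as $g_1<g_2-1$. These depend on the spots that no car prefers, and our results do not cover them.

\end{document}
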